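\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{A short proof of single parameter scaling \\ for weakly disordered $1D$ media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\TV}{{\cal T}}
\newcommand{\Tr}{\mbox{\rm Tr}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\maketitle

\begin{abstract}
Schrader, Schulz-Baldes and Sedrakyan proved that, near a critical point of a family of random $2\times2$ transfer matrices, the Lyapunov exponent and the variance in the central limit theorem agree to leading order, and that the growth exponent of the averaged Landauer resistance is twice as large. We derive all three statements from one elementary expansion of a single transfer step. The only limit theorem used is the central limit theorem for martingales. The argument needs three moments instead of five and dispenses with one of the non-resonance conditions.
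\end{abstract}

\section{Introduction and main result}

The transmission through a long disordered wire with one channel is governed by a product of independent $2\times2$ matrices. The logarithm of its norm grows linearly and has gaussian fluctuations \cite{Tut,LeP,BL}. According to the hypothesis of single parameter scaling \cite{ATAF}, the rate of growth and the variance per step coincide. Schrader, Schulz-Baldes and Sedrakyan \cite{SSS} established this to lowest order in the disorder, and also determined the growth of the averaged Landauer resistance. This note gives a simpler proof of their theorem.

\vspace{.2cm}

In \cite{SSS} each of the three quantities has its own argument. The Lyapunov exponent is obtained from oscillatory sums, as in \cite{PF,JSS}, and the resistance from eigenvalue perturbation theory in the adjoint representation. The variance is the hard part. It requires a quantitative form of Le Page's theorem on H\"older spaces whose exponent depends on the coupling constant $\lambda$. This bounds correlation sums by $\lambda^{-3}$, and the bound is then improved repeatedly through a hierarchy of harmonics. The later work \cite{DS} on matrices close to the identity starts from the same bound and also iterates. For the Lyapunov exponent alone there is a short argument by Malicet \cite{Mal}, under the same moment and non-resonance conditions as here.

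\vspace{.2cm}

Our proof rests on one fact (Proposition~\ref{prop-step}): in a suitable basis, the mean and the mean square of the logarithmic growth in one step equal the same constant, up to coboundaries and errors of order $\lambda^3$. This gives the Lyapunov exponent, and also the moments of order $s\in[-2,2]$ of the norm. The moment $s=2$ is the resistance. The moment $s=-1$ shows that correlations decay at rate $\lambda^2$. With this rate, a one-line $L^2$ identity shows that the error terms do not affect the variance to leading order, so that no correlation sum has to be evaluated.

\vspace{.2cm}

The individual tools are known. The change of basis, the resulting formula for the leading coefficient as a mean square, and the approximate solution of the cohomological equation appear in \cite{Mal}. M\"obius coordinates are used in perturbation theory in \cite{DoS}. Approximate eigenfunctions are a standard way to expand moment exponents of stochastic differential equations \cite{ADN,KM}. Deducing contraction from a negative moment is Le Page's idea \cite{LeP,BL}. The martingale decomposition is due to Gordin and Lif\v{s}ic \cite{GL} and is applied to matrix products in \cite{BQ}, and the $L^2$ identity is the usual one for the Dirichlet form of a Markov chain. What we add is the way they are combined.

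\vspace{.2cm}

We now state the result. Let
$$
{\rm U}(1,1)\;=\;\{T\in{\rm Mat}_{2\times2}(\CC)\;|\;T^*\Gamma T=\Gamma\}\;,
\qquad \Gamma\;=\;{\rm diag}(1,-1)\;.
$$
This group is unitarily equivalent to the one used in \cite{SSS}, see Section~\ref{sec-norm}. Let $T_\lambda=T_{\lambda,\omega}\in{\rm U}(1,1)$ depend on a real parameter $\lambda$ and on a random parameter $\omega$, which is usually suppressed. Expectations are denoted by $\EE$. We assume that there is a random matrix $T'$ such that, as $\lambda\to0$,
\begin{equation}
\label{eq-reg}
\EE\,\|T'\|^3\;<\;\infty\;,
\qquad
\EE\,\|T_\lambda-T_0-\lambda T'\|^3\;=\;\Oo(\lambda^6)\;.
\end{equation}
This is our precise version of the assumption of smoothness and five finite moments in \cite{SSS}. By Taylor's formula, it holds as soon as the first two derivatives of $T_\lambda$ have third moments that are bounded near $\lambda=0$.

\begin{defini}
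{\rm \cite{SSS}} The point $\lambda=0$ is called critical if the matrices $T_{0,\omega}$ commute with each other and all satisfy $|\Tr(T_{0,\omega})|<2$.
\end{defini}

At a critical point, a deterministic conjugation in ${\rm U}(1,1)$ makes all the $T_{0,\omega}$ diagonal and unitary (Section~\ref{sec-norm}). In such a basis, set
\begin{equation}
\label{eq-coeff}
e^{2i\eta}\;=\;\frac{(T_0)_{11}}{(T_0)_{22}}\;,
\qquad
\beta\;=\;(T_0^{-1}T')_{21}\;,
\qquad
\kappa_j\;=\;\EE\,e^{2ij\eta}\;.
\end{equation}
Let $T_{\lambda,n}$, $n\geq1$, be independent copies of $T_\lambda$, and let $\TV(N)=T_{\lambda,N}\cdots T_{\lambda,1}$. The Lyapunov exponent and the exponent of the averaged Landauer resistance are
$$
\gamma(\lambda)\,=\,\lim_{N\to\infty}\frac{1}{N}\,\EE\log\|\TV(N)\|\;,
\qquad
\hat\gamma(\lambda)\,=\,\lim_{N\to\infty}\frac{1}{2N}\,\log\EE\,\Tr\big(\TV(N)^*\TV(N)\big)\;.
$$
Both limits exist by subadditivity.

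\begin{theo}
\label{theo-main}
Let $\lambda=0$ be critical, assume {\rm (\ref{eq-reg})}, and suppose $\kappa_j\neq1$ for $j=1,2$. Then
\begin{equation}
\label{eq-D}
D\;=\;\frac12\,\EE|\beta|^2\,+\,\re\frac{\EE(\beta)\,\EE(\overline{\beta}\,e^{2i\eta})}{1-\kappa_1}
\end{equation}
is non-negative, and
$$
\gamma(\lambda)\;=\;D\lambda^2+\Oo(\lambda^3)\;,
\qquad
\hat\gamma(\lambda)\;=\;2D\lambda^2+\Oo(\lambda^3)\;.
$$
If $D>0$ and $\lambda\neq0$ is small, then for every non-zero $e\in\CC^2$ the variables $N^{-1/2}(\log\|\TV(N)e\|-N\gamma(\lambda))$ converge in distribution to a centered gaussian. Its variance $\sigma(\lambda)$ does not depend on $e$, and
$$
\sigma(\lambda)\;=\;D\lambda^2+\Oo(\lambda^3)\;.
$$
\end{theo}

This contains Theorem~1 of \cite{SSS}, where $\kappa_3\neq1$ is assumed as well. The proof occupies Sections~\ref{sec-norm} to \ref{sec-var}. Throughout, $|\lambda|$ is small, and the constants in $\Oo(\cdot)$ do not depend on $\lambda$, $\omega$, $N$ or the phase $z$ introduced below.

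\section{Centered normal form near the critical point}
\label{sec-norm}

Every $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in{\rm U}(1,1)$ satisfies
$$
|a|=|d|\,,\quad |b|=|c|\,,\quad |d|^2-|c|^2=1=|\det T|\,,\quad \|T\|=\|T^{-1}\|=|c|+|d|\,.
$$
It acts on the unit disc and on the unit circle $S^1$ by $T\cdot z=(az+b)/(cz+d)$. If $|\Tr(T)|<2$, this map has exactly one fixed point in the open disc, and every element commuting with $T$ fixes that point too. Hence the $T_{0,\omega}$ have a common fixed point, which a conjugation moves to $0$. Then $T_0={\rm diag}(a_0,d_0)$ with $|a_0|=|d_0|=1$.

\vspace{.2cm}

In \cite{SSS} the matrices preserve the form $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and are conjugated to $e^{i\xi(\lambda)}R_\eta\exp(\lambda P+\Oo(\lambda^2))$, where $R_\eta$ is the rotation by $\eta$. In the orthonormal basis $v=2^{-1/2}(1,-i)^t$, $\overline v$, the matrix $J$ becomes $i\Gamma$, the rotation becomes ${\rm diag}(e^{i\eta},e^{-i\eta})$, and the lower left entry of $P$ is $\langle\overline v|P|v\rangle$. The phase $\xi(\lambda)$ drops out of (\ref{eq-coeff}). Thus $\eta$, $\beta$ and $D$ are the same as in \cite{SSS}.

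\vspace{.2cm}

A further conjugation, as in \cite{Mal}, removes the mean of $\beta$.

\begin{lemma}
\label{lem-center}
Let $\zeta=\EE(\beta)/(1-\kappa_1)$ and $B=\left(\begin{smallmatrix}0&\overline\zeta\\ \zeta&0\end{smallmatrix}\right)$. The family $e^{\lambda B}T_\lambda e^{-\lambda B}$ lies in ${\rm U}(1,1)$, satisfies {\rm (\ref{eq-reg})} and has the same $T_0$. Its coefficient in {\rm (\ref{eq-coeff})} is $\tilde\beta=\beta-\zeta(1-e^{2i\eta})$, and
$$
\EE\,\tilde\beta\;=\;0\;,\qquad \tfrac12\,\EE|\tilde\beta|^2\;=\;D\;.
$$
In particular, $D\geq0$.
\end{lemma}

\noindent{\bf Proof.} One has $e^{\lambda B}\in{\rm U}(1,1)$ because $B^*\Gamma+\Gamma B=0$. Expanding $e^{\pm\lambda B}$ shows that (\ref{eq-reg}) holds with $T'+BT_0-T_0B$ in place of $T'$. As $(T_0^{-1}BT_0-B)_{21}=\zeta(e^{2i\eta}-1)$, this gives $\tilde\beta$, whose mean vanishes by the choice of $\zeta$. Finally,
$$
\tfrac12\,\EE|\tilde\beta|^2
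\;=\;\tfrac12\,\EE|\beta|^2+\re\big(\zeta\,\EE(\overline\beta e^{2i\eta})\big)
-\re\big(\zeta\,\EE\overline\beta\,\big)+|\zeta|^2\,\re(1-\kappa_1)\;,
$$
and the last two terms cancel because $\EE\overline\beta=\overline\zeta\,(1-\overline{\kappa_1})$. \hfill$\Box$

\vspace{.2cm}

For fixed $\lambda$, a conjugation changes the logarithms of all norms by amounts bounded in $N$, provided the vector $e$ is transformed along. It therefore suffices to prove the theorem for the family of Lemma~\ref{lem-center}. From now on $T=T_\lambda$ and $T'$ refer to this family.

All errors will be measured by one random variable. With $\rho=\|T-T_0-\lambda T'\|$, set $\epsilon=\|\lambda T'\|+\rho+\sqrt\rho$. Then
\begin{equation}
\label{eq-eps}
\|T-T_0\|\leq\epsilon\,,\qquad |\lambda\tilde\beta|\leq\epsilon\,,\qquad \rho\leq\epsilon^2\,,\qquad
\EE\,\epsilon^k=\Oo(\lambda^k)\;\;\mbox{ for }k=1,2,3\,.
\end{equation}

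\section{Phase dynamics and expansion of one step}
\label{sec-step}

For $z\in S^1$, the unit vector $e_z=2^{-1/2}(z,1)^t$ satisfies $Te_z=(cz+d)\,e_{T\cdot z}$. The logarithmic growth in one step is thus
$$
\ell_T(z)\;=\;\log\|Te_z\|\;=\;\log|cz+d|\;,
\qquad
|\ell_T|\;\leq\;\log\|T\|\;\leq\;\log(1+\epsilon)\;\leq\;\epsilon\;.
$$
The phases $z_n=\TV(n)\cdot z$, with $z_0=z$, form a Markov chain with transition operator $(\Ss f)(z)=\EE f(T\cdot z)$, and
$$
X_N(z)\;:=\;\log\|\TV(N)e_z\|\;=\;\sum_{n=1}^N\ell_{T_{\lambda,n}}(z_{n-1})\;.
$$
For a function on $S^1$, let $\Lip(f)$ be its Lipschitz constant for the distance $|z-z'|$, and let $\|f\|_\Lip=\|f\|_\infty+\Lip(f)$. The non-resonance conditions make the first two harmonics approximate coboundaries:

\begin{lemma}
\label{lem-cob}
Let $p(z)=\re(p_1z+p_2z^2)$ with $p_1,p_2=\Oo(\lambda^2)$. Then there is a real trigonometric polynomial $u$ with $\|u\|_\infty=\Oo(\lambda^2)$ and $\|p-(u-\Ss u)\|_\Lip=\Oo(\lambda^3)$.
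\end{lemma}

\noindent{\bf Proof.} On $S^1$, the map $z\mapsto T\cdot z$ has modulus $1$ and derivative $\det(T)/(cz+d)^2$, where $|cz+d|\geq(1+\epsilon)^{-1}$. If $\epsilon\leq1$, then by (\ref{eq-eps}) the map and its derivative differ from $e^{2i\eta}z$ and $e^{2i\eta}$ by $\Oo(\epsilon)$. If $\epsilon>1$, both are $\Oo(\epsilon^2)$. In either case $\|(T\cdot z)^j-e^{2ij\eta}z^j\|_\Lip=\Oo(\epsilon+\epsilon^2)$ for $j=1,2$. Averaging gives $\|\Ss z^j-\kappa_jz^j\|_\Lip=\Oo(\lambda)$, so that one can take $u(z)=\re\sum_{j=1,2}p_jz^j/(1-\kappa_j)$. \hfill$\Box$

\begin{proposi}
\label{prop-step}
For $k=1,2$, there are continuous real functions $u_k$ and $r_k$ on $S^1$ such that
\begin{equation}
\label{eq-step}
\EE\big(\ell_T^{\,k}\big)\;=\;D\lambda^2\,+\,u_k-\Ss u_k\,+\,r_k\;,
\end{equation}
with $\|u_k\|_\infty=\Oo(\lambda^2)$, $\|r_1\|_\Lip=\Oo(\lambda^3)$ and $\|r_2\|_\infty=\Oo(\lambda^3)$.
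\end{proposi}

\noindent{\bf Proof.} Let $w=c/d$. Then $|d|^{-2}=1-|w|^2$, so that
\begin{equation}
\label{eq-series}
\ell_T(z)\;=\;\log|d|+\re\log(1+wz)
\;=\;\sum_{n\geq1}\frac{|w|^{2n}}{2n}\,-\,\re\sum_{n\geq1}\frac{(-wz)^n}{n}\;.
\end{equation}
As $|w|\leq|c|\leq\epsilon$ and $(1-|w|)^{-1}\leq2|d|^2$, the tails obey
$$
\sum_{n\geq m}|w|^n\;\leq\;2\,|w|^{m-2}|c|^2\;\leq\;2\,\epsilon^m\;,\qquad m=2,3\;,
$$
whatever the size of $\epsilon$. Because $\Lip(z^n)\leq n$, the case $m=3$ gives
$$
\ell_T(z)\;=\;\tfrac12|w|^2+\re\big(wz-\tfrac12w^2z^2\big)+\Oo(\epsilon^3)
\qquad\mbox{in the norm }\|\cdot\|_\Lip\;.
$$
The case $m=2$ gives $\ell_T(z)=\re(wz)+\Oo(\epsilon^2)$. Since $|\ell_T|$ and $|w|$ are at most $\epsilon$, squaring yields
$$
\ell_T(z)^2\;=\;\tfrac12|w|^2+\re\big(\tfrac12w^2z^2\big)+\Oo(\epsilon^3)
\qquad\mbox{in the norm }\|\cdot\|_\infty\;.
$$
The two expansions have the same constant term. To average them, note that $T'_{21}=d_0\tilde\beta$ and $|d|\geq1$, so that by (\ref{eq-eps})
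$$
|w-\lambda\tilde\beta|\;\leq\;|c-\lambda\tilde\beta d_0|+|\lambda\tilde\beta|\,|d-d_0|\;\leq\;2\,\epsilon^2\;.
$$
Lemma~\ref{lem-center} now shows that $\frac12\EE|w|^2=D\lambda^2+\Oo(\lambda^3)$, and that $\EE(w)$ and $\EE(w^2)$ are $\Oo(\lambda^2)$. Lemma~\ref{lem-cob} therefore applies to the oscillating terms of both averages. \hfill$\Box$

\section{Asymptotics of the Lyapunov and Landauer exponents}
\label{sec-lyap}

By the Markov property and (\ref{eq-step}),
$$
\EE X_N\;=\;\sum_{n=0}^{N-1}\Ss^n(\EE\,\ell_T)\;=\;ND\lambda^2+u_1-\Ss^Nu_1+\Oo(N\lambda^3)\;.
$$
The first equality in (\ref{eq-series}) holds for every matrix in ${\rm U}(1,1)$. It shows that the Lebesgue mean of $\ell_T$ over $S^1$ is $\log|d|$, while $|d|\leq\|T\|\leq2|d|$. Applied to $\TV(N)$, this gives
\begin{equation}
\label{eq-mean}
0\;\leq\;\log\|\TV(N)\|-\int_0^{2\pi}\frac{d\theta}{2\pi}\,X_N(e^{i\theta})\;\leq\;\log2\;.
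\end{equation}
Hence $\gamma(\lambda)=D\lambda^2+\Oo(\lambda^3)$. The exponential moments of $X_N$ follow from the same two expansions.

\begin{proposi}
\label{prop-mom}
Let $\Lambda_s=(s+\frac{s^2}{2})D\lambda^2$. Uniformly in $|s|\leq2$, $z\in S^1$ and $N\geq0$,
$$
\log\EE\,e^{sX_N(z)}\;=\;N\Lambda_s+\Oo(N\lambda^3)+\Oo(\lambda^2)\;.
$$
\end{proposi}

\noindent{\bf Proof.} Set $f=su_1+\frac{s^2}{2}u_2=\Oo(\lambda^2)$. The Taylor remainder of $e^{s\ell_T}$ after second order is at most $\frac43(1+\epsilon)^2\log^3(1+\epsilon)=\Oo(\epsilon^3)$. Thus (\ref{eq-step}) gives
$$
\EE\,e^{s\ell_T}\;=\;1+\Lambda_s+f-\Ss f+\Oo(\lambda^3)\;.
$$
Moreover, $|e^{s\ell_T}-1|\leq2\epsilon+\epsilon^2$ implies $\EE\big(e^{s\ell_T(z)}f(T\cdot z)\big)=\Ss f(z)+\Oo(\lambda^3)$. Adding the two equations,
$$
\EE\Big(e^{s\ell_T(z)}\big(1+f(T\cdot z)\big)\Big)
\;=\;1+f(z)+\Lambda_s+\Oo(\lambda^3)
\;=\;\big(1+f(z)\big)\,e^{\Lambda_s+\Oo(\lambda^3)}\;.
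$$
As $1+f>0$, this two-sided bound can be iterated by the Markov property:
$$
\EE\Big(e^{sX_N(z)}\big(1+f(z_N)\big)\Big)\;=\;\big(1+f(z)\big)\,e^{N\Lambda_s+\Oo(N\lambda^3)}\;.
$$
The claim follows because $\log(1+f)=\Oo(\lambda^2)$. \hfill$\Box$

\vspace{.2cm}

The vectors $e_1$ and $e_{-1}$ are orthonormal, so $\Tr(\TV(N)^*\TV(N))=e^{2X_N(1)}+e^{2X_N(-1)}$. As $\Lambda_2=4D\lambda^2$, we obtain $\hat\gamma(\lambda)=2D\lambda^2+\Oo(\lambda^3)$.

\section{Decay of correlations}
\label{sec-decay}

From here on $D>0$ and $\lambda\neq0$. Since $\Ss$ preserves continuous functions and $S^1$ is compact, there is a probability measure $\nu$ with $\nu(\Ss f)=\nu(f)$ for all continuous $f$.

\begin{lemma}
\label{lem-decay}
For every Lipschitz function $f$ and all $n\geq0$,
$$
\|\Ss^nf-\nu(f)\|_\infty\;\leq\;4\,\Lip(f)\,e^{-nD\lambda^2/4}\;.
$$
\end{lemma}

\noindent{\bf Proof.} A M\"obius map with $|\det T|=1$ satisfies $|T\cdot z-T\cdot z'|=|z-z'|/(|cz+d|\,|cz'+d|)$. Two orbits driven by the same matrices therefore obey $|z_n-z_n'|\leq2e^{-X_n(z)-X_n(z')}$. Also $|z_n-z_n'|\leq2$, and the geometric mean of the two bounds gives
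$$
|z_n-z_n'|\;\leq\;2\,e^{-(X_n(z)+X_n(z'))/2}\;\leq\;e^{-X_n(z)}+e^{-X_n(z')}\;.
$$
As $\Lambda_{-1}=-D\lambda^2/2$, Proposition~\ref{prop-mom} shows $\EE\,e^{-X_n}\leq2e^{-nD\lambda^2/4}$ for small $\lambda$. Hence $|\Ss^nf(z)-\Ss^nf(z')|\leq4\,\Lip(f)\,e^{-nD\lambda^2/4}$. It remains to integrate over $z'$ with respect to $\nu$. \hfill$\Box$

\section{Calculation of the variance}
\label{sec-var}

We first absorb the remainder $r_1$ into a coboundary. By Lemma~\ref{lem-decay} and $\|r_1\|_\Lip=\Oo(\lambda^3)$, the series $U=\sum_{n\geq0}(\Ss^nr_1-\nu(r_1))$ defines a continuous function with
\begin{equation}
\label{eq-U}
\|U\|_\infty\;=\;\Oo(\lambda)\;,
\qquad
U-\Ss U\;=\;r_1-\nu(r_1)\;=\;\Oo(\lambda^3)\;.
\end{equation}
Set $g=u_1+U$ and $\gamma=D\lambda^2+\nu(r_1)$. Then (\ref{eq-step}) reads $\EE\,\ell_T=\gamma+g-\Ss g$. Consequently
\begin{equation}
\label{eq-EX}
|\EE X_N-N\gamma|\;\leq\;2\,\|g\|_\infty\;,
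\end{equation}
and $\gamma=\gamma(\lambda)$ by (\ref{eq-mean}). Furthermore,
$$
m_T(z)\;=\;\ell_T(z)-\gamma+g(T\cdot z)-g(z)
$$
has mean zero for every $z$. The variables $Y_n=m_{T_{\lambda,n}}(z_{n-1})$ are thus martingale differences, and
$$
X_N(z)-N\gamma\;=\;\sum_{n=1}^NY_n\,+\,g(z)-g(z_N)\;.
$$
Let $\|\cdot\|_2$ be the $L^2$ norm of functions of $(T,z)$, where $z$ has law $\nu$ and is independent of $T$.

\begin{lemma}
\label{lem-clt}
The central limit theorem stated in Theorem~{\rm\ref{theo-main}} holds with $\sigma(\lambda)=\|m\|_2^2$.
\end{lemma}

\noindent{\bf Proof.} Here $\lambda$ is fixed. We use the following theorem \cite[Corollary~3.1]{HH}. Let $Y_n$ be square integrable martingale differences for a filtration $({\cal F}_n)$. Suppose that $\frac1N\sum_{n\leq N}\EE(Y_n^2|{\cal F}_{n-1})$ converges in probability to a constant $\sigma$, and that $\frac1N\sum_{n\leq N}\EE(Y_n^2;|Y_n|>\delta\sqrt N)\to0$ for all $\delta>0$. Then $N^{-1/2}\sum_{n\leq N}Y_n$ converges in distribution to the centered gaussian of variance $\sigma$.

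The second condition holds because $|Y_n|\leq\log\|T_{\lambda,n}\|+\gamma+2\|g\|_\infty$, and these bounds are identically distributed and square integrable. For the first, the conditional variance is $q(z_{n-1})$ with the continuous function $q=\EE(m_T^2)$. By Lemma~\ref{lem-decay} and the density of Lipschitz functions, $\Ss^nq\to\nu(q)$ uniformly. Hence $\EE\big((q(z_k)-\nu(q))(q(z_{k+n})-\nu(q))\big)\to0$ as $n\to\infty$, uniformly in $k$. The averages of $q(z_n)$ thus converge in $L^2$ to $\nu(q)=\|m\|_2^2$. This proves the lemma for the vectors $e_z$ and their multiples.

Any other vector is $e=(x,y)^t$ with $|x|\neq|y|$. For every matrix $T\in{\rm U}(1,1)$, one component of $Te$ then has modulus at least $|d|\,\big||x|-|y|\big|$. So $\log\|\TV(N)e\|-\log\|\TV(N)\|$ is bounded in $N$. Finally, $\log\|\TV(N)\|-X_N(1)$ is non-negative and has bounded mean by (\ref{eq-mean}) and (\ref{eq-EX}). Therefore $e$ and $e_1$ have the same limit law. \hfill$\Box$

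\vspace{.2cm}

It remains to evaluate $\|m\|_2$. Integrating (\ref{eq-step}) for $k=2$ against $\nu$ gives
$$
\|\ell\|_2^2\;=\;D\lambda^2+\Oo(\lambda^3)\;.
$$
The function $U$ may be as large as $\ell$, but its increments are smaller. Indeed, the invariance $\nu(\Ss(U^2))=\nu(U^2)$ and (\ref{eq-U}) show that
$$
\|U(T\cdot z)-U(z)\|_2^2\;=\;2\,\nu\big(U\,(U-\Ss U)\big)\;=\;\Oo(\lambda^4)\;.
$$
The other terms in $m-\ell$ are $-\gamma$ and $u_1(T\cdot z)-u_1(z)$, which are $\Oo(\lambda^2)$. Hence $\|m-\ell\|_2=\Oo(\lambda^2)$, and since $\|\ell\|_2=\Oo(\lambda)$,
$$
\sigma(\lambda)\;=\;\|m\|_2^2\;=\;\|\ell\|_2^2+\Oo(\lambda^3)\;=\;D\lambda^2+\Oo(\lambda^3)\;.
$$
This completes the proof of Theorem~\ref{theo-main}. \hfill$\Box$

\section{Positivity of $D$ and the Anderson model}

Lemma~\ref{lem-center} shows that $D=0$ exactly when $\beta$ is almost surely a constant multiple of $1-e^{2i\eta}$. For non-constant $e^{2i\eta}$, Proposition~1 of \cite{SSS} lists $\kappa_1=0$ as a further necessary condition. It is not needed: the family $e^{\lambda B}T_0e^{-\lambda B}$ has Lyapunov exponent zero for every law of $\eta$. This does not affect the main theorem of \cite{SSS}.

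\vspace{.2cm}

For the Anderson model with potential $\lambda V$ at energy $E=-2\cos k$, $0<k<\pi$, the real transfer matrix satisfies
$$
M\begin{pmatrix}\lambda V-E&-1\\1&0\end{pmatrix}M^{-1}
\;=\;R_k\begin{pmatrix}1&0\\-\lambda V/\sin k&1\end{pmatrix}\;,
\qquad
M\;=\;\begin{pmatrix}\sin k&0\\-\cos k&1\end{pmatrix}\;.
$$
Thus $\eta=k$, $\beta=iV/(2\sin k)$ and $D={\rm Var}(V)/(8\sin^2k)$. Theorem~\ref{theo-main} applies whenever $\EE|V|^3<\infty$ and $0<|E|<2$. This includes the energies $E=\pm1$, at which $\kappa_3=1$.

\end{document}
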